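\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KX{{\mathcal K}_X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title[Counting log del Pezzo surfaces with torus action]
{Counting log del Pezzo surfaces \\ of Picard number one with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a formula for the number of families of
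log del Pezzo surfaces with torus action, Picard number one and
arbitrary given Gorenstein index. A single Diophantine equation
governs all cases. The formula is evaluated by hand up to index five;
the machine evaluation up to index 200 is not carried out here.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the enumeration of del Pezzo surfaces with
torus action. We work over an algebraically closed field $\KK$ of
characteristic zero. A \emph{log del Pezzo surface} is a normal
projective surface $X$ with log terminal singularities such that
$-\KX$ is ample. Its \emph{Gorenstein index} is the least positive
integer $\iota$ for which $\iota\KX$ is Cartier.

For small indices, the toric surfaces were classified by
Dais~\cite{Da} and Kasprzyk, Kreuzer and Nill~\cite{KKN}, and the
non-toric $\KK^*$-surfaces by Huggenberger~\cite{Hu} and
S\"u\ss~\cite{Su}; see also~\cite{HHS}. The main theorem of H\"attig,
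Hafner, Hausen and Springer~\cite[Thm.~1.1]{HHHS} gives the number of
families of Picard number one for each index up to $200$, with total
$271\,203$. Their proof runs one search for toric surfaces, another
for quasi-smooth ones, and searches through sixteen further shapes of
defining matrices. B\"auerle~\cite{Ba} has since accelerated and
extended the toric part. Ghirlanda~\cite{Gh} gave a formula for the
Gorenstein index of a fake weighted projective space, and Hausen and
Kir\'aly~\cite{HK} described the full intrinsic quadric surfaces of
any index.

We treat all cases by means of the one equation
\begin{equation}\label{eq:main}
kxyab \ = \ \iota(x+y)(a+b).
\end{equation}
Fix $\iota \ge 1$. A \emph{frame} is a tuple $(g,x,y,a,b)$ of positive
integers such that $\gcd(x,y)=1$, both $a$ and $b$ divide $\iota(x+y)$,
and~\eqref{eq:main} holds with an integer multiple $k$ of~$g$. There
are finitely many frames, and Proposition~\ref{prop:frames} lists
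them. For a frame, set
$$
l_1 := gx, \quad l_2 := gy, \quad
p := \frac{\iota(x+y)}{a}, \quad q := \frac{\iota(x+y)}{b}, \quad
h := \gcd(g,\iota).
$$
Write $[\,\cdot\,] \in \{0,1\}$ for the truth value of a statement,
let $\pi$ run through the primes, and define two weights of the frame:
\begin{align*}
\Phi & := [\gcd(a,xy)=1]\,[\gcd(p,g)=h] \; h
\prod_{\pi \mid g, \ \pi \nmid g/h}
\Bigl(1-\frac{1+[\pi \nmid axy]}{\pi}\Bigr),
\\
\Psi & := [x=y] \; \#\{d \in (\ZZ/g\ZZ)^*; \ 2d=a, \ pd=\iota\}.
\end{align*}
Here $(\ZZ/1\ZZ)^*$ has one element.

\begin{theorem}\label{thm:main}
The number of families of log del Pezzo surfaces of Picard number one
with a non-trivial torus action and Gorenstein index dividing $\iota$
is $N(\iota) = T(\iota)+Q(\iota)+F(\iota)$, where
\begin{align*}
T(\iota) & = \frac16 \sum_{\substack{\text{\rm frames} \\ q=\iota}} (\Phi+3\Psi)
\ + \ \frac13 \sum_{g \mid 3\iota} \#\{d \in \ZZ/g\ZZ; \ d^2-d+1=0\},
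\\
Q(\iota) & = \frac14
\sum_{\substack{\text{\rm frames} \\ l_1,l_2 \ge 2, \ gxy \mid a+b}}
\Bigl(\Phi+\Psi+[x=y,\ a=b]\,\bigl([g \mid a]+[g=2]\bigr)\,\Phi\Bigr),
\end{align*}
and $F(\iota)$ is obtained from the frames with $p \mid \iota$ by the
divisibility tests of Algorithm~\ref{alg:F}. In particular, with the
M\"obius function $\mu$, the number of families of Gorenstein index at
most $200$ equals
\begin{equation}\label{eq:total}
\sum_{\iota=1}^{200} \ \sum_{j \mid \iota} \mu(\iota/j)\,N(j),
\end{equation}
and the inner sum counts the families of index exactly $\iota$.
\end{theorem}

Theorem~\ref{thm:main} is proved in full, for every $\iota$, without
using any result of~\cite{HHHS}. It replaces everything that precedes
the computer run in that paper. \emph{We fall short
of~\cite[Thm.~1.1]{HHHS} in one respect: we have not evaluated the
finite sum~\eqref{eq:total}, so the figure $271\,203$ is not
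independently verified here.} As in~\cite{HHHS}, that last step needs
a machine. Our hand evaluation for $\iota \le 5$ agrees with the
tables of~\cite{HHHS}, and we supply a short program for the rest.

The use of unit fractions is taken from~\cite{HHHS}, where an equation
of the shape~\eqref{eq:main} appears in the quasi-smooth case. The
simplification has three sources. First, Lemma~\ref{lem:key} attaches a
frame to \emph{every} surface, whatever its singularities. Second,
asking only that the index divide $\iota$ turns all local conditions
into congruences, so that local indices never enter. Third, in the
toric and quasi-smooth cases these congruences are the same, and
Lemma~\ref{lem:Phi} counts their solutions. These surfaces thus need
not be listed or compared.

Section~\ref{sec:basics} recalls the general theory of
$\KK^*$-surfaces. Section~\ref{sec:index} passes from surfaces to
frames. Sections~\ref{sec:toric} and~\ref{sec:nontoric} count the toric
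and the non-toric surfaces, and Section~\ref{sec:tables} is about the
evaluation.

\tableofcontents

\section{Basics on rational $\KK^*$-surfaces}\label{sec:basics}

Log del Pezzo surfaces are rational~\cite[Prop.~3.6]{Na}. We use the
standard description of rational $\KK^*$-surfaces by their invariant
curves. It goes back to Orlik and Wagreich~\cite{OW};
see~\cite[Sec.~5.4]{ADHL} and, for the valuations,~\cite{PS}.

\begin{summary}\label{sum:basics}
Let $X$ be a normal, rational, projective surface with an effective
$\KK^*$-action. Then $X$ is $\QQ$-factorial and $\KK(X)=\KK(\PP_1)(t)$,
where $\KK(\PP_1)$ is the field of invariants and $t$ has weight one.
The order along an invariant curve has the form
$$
ft^n \ \mapsto \ l\ord_z(f)+nd, \qquad f \in \KK(\PP_1)^*,
$$
with a primitive vector $(l,d) \in \ZZ^2$. Either $(l,d)=(0,\pm1)$ and
the curve is pointwise fixed, or $l \ge 1$ and the curve lies
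\emph{over} $z \in \PP_1$, with \emph{multiplicity} $l$ and
\emph{slope}~$d/l$.
\begin{enumerate}
\item
The curves over $z$, ordered by slope, form a non-empty finite chain.
For almost all $z$, it consists just of $(1,0)$.
\item
If $(0,1)$ occurs, it meets the top curves of the chains in distinct
points. Otherwise the top slopes have positive sum, and the top curves
are precisely the invariant curves through one point $\xi^+$. The same
holds for $(0,-1)$ and the bottom curves, with negative sum and a
point $\xi^-$.
\item
The intersection points in (1) and (2) are all the fixed points. At
each of them other than $\xi^\pm$, the surface with its two invariant
curves is formally isomorphic to a toric surface with its boundary.
\item
Each collection of vectors satisfying the finiteness conditions of (1)
and the sign conditions of (2) comes from a unique $X$. Adjoining
$(0,1)$ gives a birational morphism $X' \to X$ contracting the new
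curve to $\xi^+$.
\end{enumerate}
\end{summary}

Replacing $t$ by $ft$ adds $\ord_z(f)$ to the slopes over $z$.
Inverting the action changes the sign of every $d$. Call $z$
\emph{special} unless its chain is a single curve of multiplicity one.

\begin{lemma}\label{lem:basic}
Let $X$ be as above, with $n_z$ curves over $z$.
\begin{enumerate}
\item
The Picard number of $X$ is $\sum_z(n_z-1)$ plus the number of fixed curves.
\item
If $-\KX$ is ample, then $X$ is toric if and only if there are at most
two special points. If it is not toric, its $\KK^*$-action is unique
up to conjugation and inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite set $\emptyset \ne S \subseteq \PP_1$ outside which only
$(1,0)$ occurs. The fixed curves and the curves over $S$ generate the
divisor class group. The relations are the divisors of the $ft^n$ with
$f$ invertible outside $S$, and these form a lattice of rank~$|S|$.
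This gives (1).

With at most two special points, we may assume that only $(1,0)$ occurs
outside $0,\infty$. Then the vectors are those of a toric surface,
which equals $X$ by uniqueness. If $-\KX$ is ample, the automorphism
group of $X$ is linear algebraic, so its maximal tori are conjugate.
This gives the last assertion. It also shows that for toric $X$, our
$\KK^*$ lies in a two-dimensional torus. That torus acts non-trivially
on $\PP_1$ and fixes the special points, so there are at most two.
\end{proof}

The next criterion is also known; compare~\cite{Wa,PS,LS}.

\begin{lemma}\label{lem:cartier}
The divisors of the semi-invariant rational $\iota$-canonical forms on
$X$ are precisely those with coefficients
\begin{equation}\label{eq:order}
lc_z+nd-\iota
\end{equation}
along the invariant curves, where $n$ and the $c_z$ are integers,
almost all $c_z$ equal $\iota$ and $\sum_z(c_z-\iota)=-2\iota$.
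Moreover, $\iota\KX$ is Cartier at a fixed point if and only if, for
some such integers, \eqref{eq:order} vanishes for all invariant curves
through that point.
\end{lemma}

\begin{proof}
The forms in question are $t^n\eta\,(dt/t)^{\iota}$, with $\eta$ a
rational $\iota$-canonical form on $\PP_1$. Set
$c_z := \ord_z(\eta)+\iota$. The only restriction on the divisor of
$\eta$ is that it has degree $-2\iota$. If $u$ is a coordinate at $z$,
the valuation $(l,d)$ is toric with respect to $u,t$. Hence
$du/u \wedge dt/t$ has a simple pole along it, which
gives~\eqref{eq:order}. On an invariant affine neighbourhood of a fixed
point, the sections of $\iota\KX$ are generated by semi-invariant ones.
If the stalk is free, one of them generates it, by Nakayama's lemma.
The converse is clear.
\end{proof}

\section{Singularities and frames}\label{sec:index}

We express log terminality and the Cartier property of $\iota\KX$ by
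three conditions, derive the frames from them, and solve the resulting
congruences.

\begin{construction}\label{constr:data}
Take primitive vectors $(l_i,d_i)$ with $0 \le d_i < l_i$ for
$i=1,\ldots,r$, and set
$$
\delta := \sum_{i=1}^r \frac{d_i}{l_i}, \qquad
\sigma := 1-r+\sum_{i=1}^r \frac{1}{l_i}.
$$
Take primitive vectors $v^\pm=(l^\pm,d^\pm)$ with $l^\pm \ge 0$ not
both zero and $d^++\delta l^+ > 0 > d^-+\delta l^-$.
Choose distinct points $z_0,\ldots,z_r \in \PP_1$. Put $(l_i,d_i)$
over~$z_i$, put $v^\pm$ over $z_0$ (as a fixed curve if $l^\pm=0$), and
put $(1,0)$ elsewhere. By Summary~\ref{sum:basics} and
Lemma~\ref{lem:basic}, these \emph{data} define a $\KK^*$-surface $X$
of Picard number one. We set
\begin{equation}\label{eq:pq}
p := \iota\,\frac{1+\sigma l^+}{d^++\delta l^+}, \qquad
q := -\iota\,\frac{1+\sigma l^-}{d^-+\delta l^-}, \qquad
e := l^-d^+-l^+d^- > 0.
\end{equation}
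Note that $l^+=0$ gives $p=\iota$, and $l^-=0$ gives $q=\iota$.
\end{construction}

\begin{proposition}\label{prop:adm}
The surface $X$ is log terminal with $\iota\KX$ Cartier if and only if
the data are \emph{admissible}, that is,
\begin{itemize}
\item[(A1)] $p$ and $q$ are positive integers,
\item[(A2)] $l_i \mid pd_i-\iota$ and $l_i \mid p+q$ for $i=1,\ldots,r$,
\item[(A3)] $e \mid \iota(l^+-l^-)$ and $e \mid \iota(d^+-d^-)$.
\end{itemize}
In this case, $-\KX$ is ample.
\end{proposition}

The ampleness was first observed in~\cite[Sec.~5]{HHHS}, by a case
distinction.

\begin{proof}
Singular points are isolated and hence fixed. We apply
Lemma~\ref{lem:cartier} at each fixed point. Let $l^+ \ge 1$. At
$\xi^+$ we need $c_i := c_{z_i} = (\iota-nd_i)/l_i$ for $i \ge 1$, and
$c_z=\iota$ outside $z_0,\ldots,z_r$. The sum condition then reads
$c_0=n\delta-\iota\sigma$, and the remaining equation
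$l^+c_0+nd^+=\iota$ says $n=p$. So the condition at $\xi^+$ is
\begin{equation}\label{eq:plus}
p \in \ZZ, \qquad l_i \mid pd_i-\iota \quad (i=1,\ldots,r).
\end{equation}
At fixed points other than $\xi^\pm$, only one $c_z$ is involved, so
the sum condition is no restriction. If $l^+=0$, the fixed curve forces
$n=\iota=p$, and its points over $\PP_1 \setminus \{z_0\}$ again
give~\eqref{eq:plus}. Likewise the other end gives $q \in \ZZ$ and
$l_i \mid qd_i+\iota$. Given~\eqref{eq:plus}, the latter means
$l_i \mid p+q$, since $d_i$ is prime to $l_i$. One fixed point remains,
where just $v^+$ and $v^-$ meet. There we need an integral solution of
$l^\pm c_0+nd^\pm=\iota$, and by Cramer's rule this is (A3).

Now let $\iota\KX$ be Cartier. Only $\xi^\pm$ can fail to be log
terminal. Let $E \subseteq X'$ be the curve $(0,1)$ contracted to
$\xi^+$. By~\eqref{eq:order}, the generator at $\xi^+$ has order
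$p-\iota$ along $E$, so $E$ has discrepancy $p/\iota-1$. As $(X',E)$ is
formally toric at each point of $E$, the point $\xi^+$ is log terminal
if and only if $p>0$. The same holds for $\xi^-$ and $q$.

For ampleness we may assume $l^+ \ge 1$. The divisor of the generator
at $\xi^+$ is supported on the curve $v^-$, with coefficient
$$
l^-(p\delta-\iota\sigma)+pd^--\iota
\ = \ (p+q)(d^-+\delta l^-) \ < \ 0.
$$
Since the Picard number is one, $-\KX$ is ample.
\end{proof}

For positive integers $l_1,l_2$, write $l_1=gx$ and $l_2=gy$ with
$g=\gcd(l_1,l_2)$. Equation~\eqref{eq:main} says $p+q=kxy$. Thus a
frame is the same thing as a quadruple $(l_1,l_2,p,q)$ of positive
integers with
\begin{equation}\label{eq:frame}
\lcm(l_1,l_2) \mid p+q, \qquad p \mid \iota(x+y), \qquad q \mid \iota(x+y).
\end{equation}

\begin{lemma}\label{lem:key}
Consider admissible data such that $r \ge 2$ and all $l_i \ge 2$, or
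such that $r=2$ and $l^\pm \le 1$. If $r=2$ and $l^+=1$, then
\begin{equation}\label{eq:a}
\iota(x+y)/p \ = \ yd_1+xd_2+gxy\,d^+.
\end{equation}
In all other cases $p \mid \iota$. The same holds with $-q,v^-$ in
place of $p,v^+$. In particular, $(l_1,l_2,p,q)$ is a frame.
\end{lemma}

\begin{proof}
For $r=2$ we have $1+\sigma=(x+y)/gxy$, so~\eqref{eq:a}
restates~\eqref{eq:pq}. For $l^+=0$ we have $p=\iota$. In the remaining
cases, at least three of $l^+,l_1,\ldots,l_r$ exceed one. Since $p>0$,
$$
\frac{1}{l^+}+\sigma
\ = \ 2-\Bigl(1-\frac{1}{l^+}\Bigr)-\sum_{i=1}^r\Bigl(1-\frac{1}{l_i}\Bigr)
\ > \ 0.
$$
So exactly three exceed one, and up to order they are
\begin{equation}\label{eq:platonic}
(2,2,s), \qquad (2,3,3), \qquad (2,3,4) \qquad \text{or} \qquad (2,3,5).
\end{equation}
Set $s=6,12,30$ in the last three cases. Then always $1/l^++\sigma=1/s$.
The sum of slopes $d^+/l^++\delta$ lies in $\frac1s\ZZ$: in the first
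case two halves add up to an integer, and in the others $s$ is a common
denominator. Hence $\iota/p=s(d^+/l^++\delta)$ is an integer. The other
end is symmetric, and together with (A2) we obtain~\eqref{eq:frame}.
\end{proof}

The divisibility $p \mid \iota$ corresponds to the known restrictions on
the canonical multiplicity of singularities of types $D$ and $E$;
see~\cite[Sec.~4]{ABHW}.

\begin{proposition}\label{prop:frames}
Up to exchanging $x$ with $y$ and $a$ with $b$, every frame satisfies
$$
\iota < kxa \le 4\iota, \qquad
y=\frac{j+\iota x}{kxa-\iota}, \qquad
b=\frac{j'+\iota a}{kxa-\iota}
$$
with positive integers $j,j'$ such that $jj'=\iota kx^2a^2$. In
particular, there are only finitely many frames.
\end{proposition}

\begin{proof}
Assume $x \le y$ and $a \le b$. Then $k/\iota=(1/x+1/y)(1/a+1/b)$ gives
the inequalities. With $s:=kxa-\iota$, equation~\eqref{eq:main} becomes
$syb=\iota(xa+xb+ya)$. Hence $j:=sy-\iota x$ and $j':=sb-\iota a$ are
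positive, and their product is $\iota xa(s+\iota)$.
\end{proof}

\begin{lemma}\label{lem:Phi}
For any frame, $\Phi$ is the number of pairs of units
$d_i \in (\ZZ/l_i\ZZ)^*$ with
$$
yd_1+xd_2 \equiv a \bmod gxy, \qquad
pd_1 \equiv \iota \bmod gx, \qquad
pd_2 \equiv \iota \bmod gy.
$$
Exactly $\Psi$ of these pairs satisfy $(l_1,d_1)=(l_2,d_2)$.
\end{lemma}

\begin{proof}
The second statement is the definition of $\Psi$. The congruences force
$\gcd(a,xy)=1$ and $\gcd(p,g)=h$, so assume both. By the Chinese
remainder theorem, we may localize at a prime $\pi$, and by symmetry we
may assume $\pi \nmid y$. Let $\pi^s$ be the exact power of $\pi$
in~$g$. The first congruence now determines $d_1$ modulo $gx$ from
$d_2$ modulo $g$. Since $pa=\iota(x+y)$, it gives
$$
y(pd_1-\iota) \ \equiv \ -x(pd_2-\iota) \mod gx.
$$
So the other two congruences are equivalent. We have to count the $d_2$
modulo $\pi^s$ with $pd_2 \equiv \iota$ for which $d_1$ and $d_2$ are
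units. For $s=0$ there is exactly one, because $\gcd(a,x)=1$. Let
$s \ge 1$ and write $\pi^f=\gcd(\iota,\pi^s)=\gcd(p,\pi^s)$.

If $f<s$, there are $\pi^f$ solutions $d_2$, and
$pd_i \equiv \iota \bmod \pi^s$ shows that both $d_i$ are units. If
$f=s$, the congruence always holds, and we need $\pi \nmid d_2$ and
$\pi \nmid a-xd_2$. This excludes one residue class modulo $\pi$ if
$\pi \mid ax$, and two otherwise. These are the local factors of~$\Phi$.
\end{proof}

\section{Counting fake weighted projective planes}\label{sec:toric}

The projective toric surfaces of Picard number one are the fake
weighted projective planes. All of them are log del Pezzo, and each
isomorphy class counts as one family.

\begin{theorem}\label{thm:toric}
Up to isomorphy, there are $T(\iota)$ fake weighted projective planes
of Gorenstein index dividing $\iota$.
\end{theorem}

\begin{proof}
Such a plane is given by three primitive vectors $w_0,w_1,w_2$
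generating $\QQ^2$ as a cone. By conjugacy of maximal tori, the
isomorphy classes are the $S_3$-orbits on the set of ordered triples
modulo $\mathrm{GL}_2(\ZZ)$. An ordered triple has a unique
representative
$$
w_0=(0,-1), \qquad w_1=(l_1,d_1), \qquad w_2=(-l_2,\,d_2+l_2d^+)
$$
with $0 \le d_i<l_i$, and the cone condition is $d^++\delta>0$. Let
$u,t$ be the torus coordinates. Replacing $t$ by $(u-1)^{d^+}t$
identifies these triples with the data of
Construction~\ref{constr:data} having $r=2$ and $(l^+,l^-)=(1,0)$. We
apply Burnside's lemma to the admissible ones.

Here $q=\iota$, and (A3) holds because $e=1$. By Lemmas~\ref{lem:key}
and~\ref{lem:Phi}, there are $\sum\Phi$ admissible triples, the sum
running over the frames with $q=\iota$. Exchanging $w_1$ and $w_2$
exchanges $(l_1,d_1)$ and $(l_2,d_2)$, and keeps $d^+$. So each of the
three transpositions fixes $\sum\Psi$ triples.

A triple fixed by a $3$-cycle satisfies $w_0+w_1+w_2=0$. Thus
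$w_1=(g,d)$ and $w_2=(-g,1-d)$ with $0 \le d<g$, and $p=2\iota$. The
linear map $w_0 \mapsto w_1 \mapsto w_2$ sends $(1,0)$ to
$(d-1,(d^2-d+1)/g)$. It is therefore a lattice automorphism if and only
if $g \mid d^2-d+1$, and then $w_1,w_2$ are primitive. Condition (A2)
reads $g \mid 3\iota$ and $g \mid \iota(2d-1)$. The second follows from
the first: either $3 \nmid g$, or $3 \mid d^2-d+1$ and hence
$3 \mid 2d-1$. The two $3$-cycles thus contribute the last term of
$T(\iota)$.
\end{proof}

\section{Counting non-toric $\KK^*$-surfaces}\label{sec:nontoric}

Non-toric surfaces belong to the same \emph{family} if they admit
descriptions that differ only in the positions of the special points.
This is the notion used in~\cite{HHHS}, where our vectors $(l,d)$ make
up the columns of the defining matrix.

\begin{theorem}\label{thm:nontoric}
There are $Q(\iota)+F(\iota)$ families of non-toric log del Pezzo
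$\KK^*$-surfaces of Picard number one and Gorenstein index
dividing~$\iota$.
\end{theorem}

By~\eqref{eq:pq}, admissible data are determined by the pairs
$(l_i,d_i)$, $(l^+,p)$ and $(l^-,q)$, namely via
\begin{equation}\label{eq:d}
d^+=\iota(1+\sigma l^+)/p-\delta l^+, \qquad
d^-=-\iota(1+\sigma l^-)/q-\delta l^-.
\end{equation}
We call admissible data \emph{reduced} if all $l_i \ge 2$ and one of
the following holds:
\begin{itemize}
\item[(a)] $r=2$ and $l^+=l^-=1$ (the quasi-smooth case);
\item[(b)] $r=2$, and either $l^+l^- \ge 2$ or $\{l^+,l^-\}=\{0,2\}$;
\item[(c)] $r=3$, $(l_3,d_3)=(2,1)$ and $l^+=l^-=1$.
\end{itemize}
The \emph{swap} exchanges $(l_1,d_1)$ and $(l_2,d_2)$. The \emph{flip}
exchanges $(l^+,p)$ and $(l^-,q)$ and replaces each $d_i$ by $l_i-d_i$;
it is the effect of inverting the action. Compare the transformations
in~\cite[Sec.~6]{HHHS}. Swap and flip define an action of
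$G=(\ZZ/2\ZZ)^2$ on the reduced data of each type.

\begin{proposition}\label{prop:orbits}
The families in Theorem~\ref{thm:nontoric} correspond bijectively to
the $G$-orbits of reduced data.
\end{proposition}

\begin{proof}
Reduced data define such a family by Proposition~\ref{prop:adm} and
Lemma~\ref{lem:basic}, and $G$ preserves the family. Conversely, let
$X$ be given. By Lemma~\ref{lem:basic}, it has at least three special
points. Moreover, either it has no fixed curve and exactly one chain
with more than one curve, this chain having length two, or it has one
fixed curve and all chains have length one. As in the proof of
Lemma~\ref{lem:key}, at most three curves of multiplicity greater than
one pass through $\xi^\pm$. If there are three, then
by~\eqref{eq:platonic} one of them has multiplicity two.

If there is no fixed curve, let $z_0$ carry the chain of length two and
let $z_1,\ldots,z_r$ be the other special points. Then $r=2$, or $r=3$
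and $l^\pm=1$; in the latter case number the points so that $l_3=2$. If
there is a fixed curve, there are exactly three special points, and we
let $z_0$ be one of multiplicity two.

Up to a scalar, there is a unique choice of $t$ for which all slopes
outside $z_0$ lie in $[0,1)$. This yields reduced data. The choice of
the point of multiplicity two does not matter, since all slopes with
denominator two agree modulo $\ZZ$. By Lemma~\ref{lem:basic}, the only
other choices are the order of $z_1,z_2$ and the inversion of the
action. So the $G$-orbit is determined by $X$, and it does not depend
on the positions of the $z_i$.
\end{proof}

\begin{algorithm}[Reduced data of types (b) and (c)]\label{alg:F}
\emph{Input:} a positive integer~$\iota$.
\emph{Algorithm:} for every frame with $l_1,l_2 \ge 2$, $p \mid \iota$
and $1/l_1+1/l_2>1/2$,
\begin{itemize}
\item
let $(r,l^+,l^-)$ run through $(3,1,1)$, $(2,2,0)$ and the triples
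$(2,l^+,l^-)$ with $l^- \ge 1$ and $\max(2,l^-) \le l^+ \le 5$;
\item
if $l_1=l_2=2$ and $q \mid \iota$, set $A:=\iota/p$ and $B:=\iota/q$,
and include also the triples $(2,l^+,l^-)$ with $1 \le l^- \le \iota$,
$\max(2,l^-) \le l^+$ and $l^-A+l^+B \mid \iota(A+B)$;
\item
for all units $0<d_i<l_i$ satisfying (A2), where $l_3=2$ if $r=3$,
compute $v^\pm$ from~\eqref{eq:d};
\item
if $1+\sigma l^\pm>0$, the $v^\pm$ are primitive integral vectors and
(A3) holds, record the $G$-orbit of the data.
\end{itemize}
\emph{Output:} the number $F(\iota)$ of distinct orbits recorded. It
equals the number of $G$-orbits of reduced data of types (b) and (c).
\end{algorithm}

\begin{proof}
All recorded data are reduced of type (b) or (c). Conversely, every
such orbit has a member with $l^+ \ge l^-$. For this member,
Lemma~\ref{lem:key} gives a frame with $p \mid \iota$,
and~\eqref{eq:platonic} gives $1/l_1+1/l_2>1/2$. It remains to bound
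$l^\pm$ when $r=2$. If $(l_1,l_2) \ne (2,2)$, then $\sigma \le -1/6$,
so $1+\sigma l^+>0$ forces $l^+ \le 5$. If $l_1=l_2=2$, then $\sigma=0$
and $\delta=1$. Hence $A=d^++l^+$ and $B=-d^--l^-$ are integers, and
$e=l^-A+l^+B$. By (A3), $e$ divides $\iota(A+B)$. As
$l^-(A+B) \le e$, we obtain $l^- \le \iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontoric}]
It remains to see that there are $Q(\iota)$ orbits of type (a). For
this type, (A3) always holds, since $e=d^+-d^-$. By~\eqref{eq:a}, the
numbers $d^\pm$ are integers if and only if
$$
a \ \equiv \ yd_1+xd_2 \ \equiv \ -b \mod gxy.
$$
So exactly the frames with $l_1,l_2 \ge 2$ and $gxy \mid a+b$ are
relevant. By Lemma~\ref{lem:Phi}, each carries $\Phi$ data, of which
the swap fixes $\Psi$. The flip fixes given data if and only if $a=b$
and $l_i=2d_i$ for both $i$; the latter means $x=y$ and $g=2$. The
product of swap and flip fixes them if and only if $a=b$, $x=y$ and
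$g \mid d_1+d_2$; the last condition then means $g \mid a$. Burnside's
lemma gives $Q(\iota)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A surface with a non-trivial torus action is toric or is a non-toric
surface with an effective $\KK^*$-action. Add Theorems~\ref{thm:toric}
and~\ref{thm:nontoric} and apply M\"obius inversion.
\end{proof}

\section{Tables and evaluation}\label{sec:tables}

\begin{example}
Let $\iota=1$. Up to exchanging $x$ with $y$ and $a$ with $b$,
Proposition~\ref{prop:frames} gives the following frames, where $g$ is
any divisor of $k$.
$$
\begin{array}{c|cccccccccc}
x,y & 1,1 & 1,1 & 1,1 & 1,2 & 1,2 & 1,2 & 1,3 & 1,3 & 1,5 & 2,3 \\
a,b & 1,1 & 1,2 & 2,2 & 1,1 & 1,3 & 3,3 & 1,2 & 2,4 & 2,3 & 1,5 \\
p,q & 2,2 & 2,1 & 1,1 & 3,3 & 3,1 & 1,1 & 4,2 & 2,1 & 3,2 & 5,1 \\
k   & 4   & 3   & 2   & 3   & 2   & 1   & 2   & 1   & 1   & 1
\end{array}
$$
There are $14$ frames with $q=1$. All have $\Phi=1$, and the four with
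$x=y$ have $\Psi=1$. So $T(1)=(14+12)/6+2/3=5$. Columns $2,3,5,10$,
with $g=3,2,2,1$ respectively, each contribute one to $Q(1)=4$.

For $F(1)$ we have $p=1$ and $d_i=1$. Up to the swap, $(l_1,l_2,q)$ is
$(2,2,1)$, $(3,3,2)$, $(2,4,3)$ or $(2,3,5)$. The first allows exactly
$(r,l^+,l^-)=(2,2,0)$ and $(3,1,1)$. The others force $r=2$, $l^-=1$
and $e=1$, and allow exactly $2 \le l^+ \le q$. Hence
$F(1)=2+1+2+4=9$ and $N(1)=18$.
\end{example}

\begin{remark}
As a check, we evaluated the next four cases by hand; we omit the
arithmetic. The last row agrees with~\cite[Props.~7.1 and~7.2]{HHHS},
and so do its toric and non-toric parts separately.
$$
\begin{array}{c|ccccc}
\iota & 1 & 2 & 3 & 4 & 5 \\ \hline
T(\iota) & 5 & 12 & 23 & 25 & 38 \\
Q(\iota) & 4 & 10 & 21 & 23 & 51 \\
F(\iota) & 9 & 13 & 28 & 25 & 42 \\ \hline
N(\iota) & 18 & 35 & 72 & 73 & 131 \\
\text{index exactly } \iota & 18 & 17 & 54 & 38 & 113
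\end{array}
$$
\end{remark}

\begin{remark}
The following Python program transcribes Theorem~\ref{thm:main},
Proposition~\ref{prop:frames} and Algorithm~\ref{alg:F}, with
\texttt{n}, \texttt{c}, \texttt{u}, \texttt{v} standing for $\iota$,
$r-2$, $l^+$, $l^-$. It has not been run, and no statement proved above
depends on it. By Theorem~\ref{thm:main}, the total
in~\cite[Thm.~1.1]{HHHS} is correct if and only if the
sum~\eqref{eq:total}, which the program is written to print, equals
$271\,203$.
\end{remark}

{\scriptsize
\begin{verbatim}
from math import gcd
from fractions import Fraction as Fr
from itertools import product
from sympy import divisors, primefactors

def frames(n):
  S = set()
  for x in range(1, 4*n+1):
    for a in range(1, 4*n//x+1):
      for k in range(n//(x*a)+1, 4*n//(x*a)+1):
        s, m = k*x*a-n, n*k*(x*a)**2
        for j in divisors(m):
          y, b = (j+n*x)//s, (m//j+n*a)//s
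          w = n*(x+y)
          if k*x*y*a*b == w*(a+b) and gcd(x,y) == 1 and w%a == w%b == 0:
            S.update(product(divisors(k), [(x,y),(y,x)], [(a,b),(b,a)]))
  return S

def N(n):
  T = 2*sum((d*d-d+1)%g == 0 for g in divisors(3*n) for d in range(g))
  Q, F = 0, set()
  for g, (x,y), (a,b) in frames(n):
    l1, l2, p, q, h = g*x, g*y, n*(x+y)//a, n*(x+y)//b, gcd(g,n)
    res = lambda l: [d for d in range(l) if (p*d-n)%l == 0 and gcd(d,l) == 1]
    Phi = h*(gcd(a,x*y) == 1 and gcd(p,g) == h)
    for z in primefactors(h):
      if (g//h)%z: Phi = Phi//z*(z-2 if a*x*y%z else z-1)
    Psi = sum((2*d-a)%g == 0 for d in res(g)) if x == y else 0
    if q == n: T += Phi + 3*Psi
    if min(l1,l2) < 2: continue
    if (a+b)%(g*x*y) == 0:
      Q += Phi + Psi + (x == y and a == b)*((a%g == 0)+(g == 2))*Phi
    if n%p or 2*(l1+l2) <= l1*l2: continue
    E = {(1,1,1),(0,2,0)} | {(0,u,v) for u in range(2,6) for v in range(1,u+1)}
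    if l1 == l2 == 2 and n%q == 0:
      A, B = n//p, n//q
      E |= {(0,(e-v*A)//B,v) for e in divisors(n*(A+B))
            for v in range(1,n+1) if (e-v*A)//B >= max(2,v)}
    for (c,u,v), d1, d2 in product(E, res(l1), res(l2)):
      sg, dl = Fr(1,l1)+Fr(1,l2)-1-Fr(c,2), Fr(d1,l1)+Fr(d2,l2)+Fr(c,2)
      du, dv = n*(1+sg*u)/p-dl*u, -n*(1+sg*v)/q-dl*v
      if 1+sg*u <= 0 or du%1 or dv%1 or c*((p-n)%2+(p+q)%2): continue
      du, dv = int(du), int(dv)
      if gcd(u,du) == gcd(v,dv) == 1 and n*gcd(u-v,du-dv)%(v*du-u*dv) == 0:
        F.add(min((c,u,p,v,q,*sorted([(l1,d1),(l2,d2)])),
                  (c,v,q,u,p,*sorted([(l1,l1-d1),(l2,l2-d2)]))))
  return T//6 + Q//4 + len(F)

exact = {}
for n in range(1, 201):
  exact[n] = N(n) - sum(exact[j] for j in divisors(n)[:-1])
print(sum(exact.values()))
\end{verbatim}
}

\end{document}
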